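# Exponential Lifetime of Frozen Entanglement in Lossless Multiparty Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The entanglement of a qubit coupled to a lossless $N$-site chain is known to freeze, and its thawing has been placed at times proportional to $N$. We determine when a thaw of any prescribed depth first occurs. The thaws at linear times fade out as $N$ grows. If the couplings carry weak independent random errors, which may be as small as any fixed inverse power of $N$, the entanglement stays frozen at every instant up to a time $\exp[\Gamma N+o(N)]$, and then thaws. The exponent $\Gamma$ is an explicit function of the depth of the thaw. It depends neither on the size nor on the distribution of the errors. We also obtain the limiting time profile of the first thaw.

---

**Introduction:** Quantum correlations can stay constant, or freeze, while the state that carries them keeps evolving. The effect was first studied under decoherence [1–3]. Qian, Qu and Eberly [4] found it in a lossless system, a qubit attached to a uniform XY chain of $N$ sites. Their freezing is permanent for $N=\infty$. For finite $N$ they place the first thaw at time $N+4$, in units of the inverse coupling, and obtain an approximate period $N+2$ by linearizing the spectrum. How long the entanglement stays within a given tolerance of its frozen value was not determined.

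This is a question about first recurrences. Exponential-sum estimates control clean free chains at every instant up to a time linear in the size [5], and their extension towards the Poincaré time is raised in that work. At the other extreme, the *mean* spacing of recurrences over infinite time is exponentially large for nonresonant spectra, as known from Kac [6], Mazur and Montroll [7], and later quantum versions [8–10]. Such a mean does not locate the first recurrence. Kotowski and Oszmaniec [11] recently bounded the first recurrence from above for every Hamiltonian. They obtained a lower bound of the same form, with a different constant, for very accurate returns and independent random energy levels. They pose the case of local non-commuting Hamiltonians as an open problem.

Here we find the first recurrence time, with the exact constant in the exponent and at every accuracy, for the chain of Ref. [4] with weak coupling errors. The lifetime of frozen entanglement turns out to be exponential in $N$.

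**Multiparty optical lattice context:** The qubit $A$ occupies site $1$ and the chain $B$ occupies sites $2,\dots,N+1$. As in Ref. [4], $B$ starts with all spins down and $A$ is purified by a noninteracting party $M$:
$$|\psi(0)\rangle=\big(\sqrt p\,|e\rangle|m_1\rangle+\sqrt{1-p}\,|g\rangle|m_2\rangle\big)|\mathbf 0\rangle ,\qquad 0<p\le1 .$$
Only the vacuum and the one-excitation states $|j\rangle$ take part in the dynamics. On the latter the XY Hamiltonian is
$$H=\sum_{j=1}^{N}(1+\sigma x_j)\big(|j\rangle\langle j+1|+|j+1\rangle\langle j|\big).\tag{1}$$
The model of Ref. [4] is $\sigma=0$.

We take the $x_j$ independent, with a fixed common distribution of mean $0$ and variance $1$. It has a bounded density and satisfies $\mathbb E e^{yx_j}\le e^{\kappa^2y^2/2}$ for some $\kappa$ and all real $y$. Gaussian and uniform errors are examples. The strength $\sigma=\sigma_N$ obeys
$$\sigma\ge N^{-C_0},\qquad \chi:=\sigma\sqrt N(\ln N)^2\to0,\tag{2}$$
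where $C_0$ is an arbitrary constant. Up to logarithms, the upper limit is the familiar scale $N^{-1/2}$ at which localization sets in on a chain of length $N$ [12].

The matrix $\mathrm{diag}((-1)^j)$ anticommutes with $H$. Levels therefore come in pairs $\pm E$ with equal weight on site $1$, and the amplitude $c(t)=\langle1|e^{-iHt}|1\rangle$ is real. The Schmidt weights of $A$ and $B$ computed in Ref. [4] can be written as
$$K_A=K(c^2),\qquad K_B=K(1-c^2),\qquad K(y)=\frac1{1-2py(b-py)},\tag{3}$$
with $b=1-(1-p)|\langle m_1|m_2\rangle|^2$. In the infinite uniform chain the amplitude is $c_\infty(t)=J_1(2t)/t$, so the frozen values are $K(0)$ and $K(1)$.

**Entanglement freezing and thawing:** For $0<\delta<1$ define the thawing time
$$T_\delta=\inf\{t\ge1/\delta:\ |c(t)|\ge\delta\}.$$
The restriction on $t$ excludes the initial decay, since $|c_\infty(t)|\le\delta/\sqrt2$ for $t\ge1/\delta$.

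This time has a direct meaning for entanglement. By Eq. (3), the deviation $\max\{|K_A-K(0)|,|K_B-K(1)|\}$ is a continuous function of $|c|$ that vanishes at $0$. Given a tolerance $\epsilon$ below its maximum, let $\delta$ be the smallest amplitude at which the deviation equals $\epsilon$. Then $T_\delta$ is the first time after the initial decay at which either Schmidt weight is a distance $\epsilon$ from its frozen value.

Let $I_n$ be the modified Bessel functions, put $w(\theta)=4\sin^2\theta$, and define
$$\Lambda(\lambda)=\frac1\pi\int_0^{\pi/2}\ln I_0\big(\lambda w(\theta)\big)\,d\theta,\qquad \Gamma(\delta)=\max_{\lambda\ge0}\,[\lambda\delta-\Lambda(\lambda)].\tag{4}$$
The derivative $\Lambda'$ increases strictly from $0$ to $1$ on $[0,\infty)$. Hence the maximizer $\lambda_\delta$ is unique, and $\Gamma$ is a continuous increasing bijection from $[0,1)$ to $[0,\infty)$.

**Theorem.** *Under the assumptions above, the following limits hold in probability as $N\to\infty$.*

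*(a) Lifetime. For every $\delta\in(0,1)$,*
$$\frac{\ln T_\delta}{N}\to\Gamma(\delta).\tag{5}$$

*(b) Quality of freezing. For every $r>0$,*
$$\max_{0\le t\le e^{rN}}|c(t)-c_\infty(t)|\to\Gamma^{-1}(r).\tag{6}$$

*(c) Shape of the first thaw. Uniformly for $u$ in any bounded interval, $\operatorname{sgn}c(T_\delta)\;c(T_\delta+u)\to P_\delta(u)$, where*
$$P_\delta(u)=\frac1\pi\int_0^{\pi/2}w\,\frac{I_1(\lambda_\delta w)}{I_0(\lambda_\delta w)}\cos(2u\cos\theta)\,d\theta.\tag{7}$$

The exponent has the limiting forms
$$\Gamma(\delta)=\frac{\delta^2}{3}+\frac{35\,\delta^4}{324}+O(\delta^6)\quad(\delta\to0),\qquad \Gamma(\delta)=\frac14\ln\frac{\pi}{2e(1-\delta)}+o(1)\quad(\delta\to1).\tag{8}$$
For example, if $A$ and $M$ start in a Bell state, then $K_A=1+c^2+O(c^4)$ and $K_B=2-O(c^4)$. The entanglement is then frozen to within $\epsilon$ for a time $\exp[(\epsilon/3+O(\epsilon^2))N]$.

Part (b) shows that the finite chain follows the infinite chain uniformly over every subexponential time window. The revivals at multiples of $N+2$ are visible for the sizes $N=25$ and $40$ plotted in Ref. [4], but their depth tends to zero. Appendix A shows that they also fade at $\sigma=0$.

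In part (c), $P_\delta(0)=\delta$ and $P_\delta(u)\to0$ as $|u|\to\infty$. The first thaw is thus a pulse whose duration does not grow with $N$, after which the entanglement refreezes. As $\delta\to1$ the profile tends to $c_\infty$.

The Bessel function in Eq. (4) comes from averaging over independent uniform phases, an idea found in the classical work [6,7] and in more recent studies of equilibration [13,14]. The difficulty is to justify such an average for the levels of a local Hamiltonian, at finite times, and for events of exponentially small probability. Limit theorems for finitely many levels, such as those of Ref. [15], do not reach such events.

Our proof has the following steps. Appendix A treats the uniform chain. Appendix B shows that each bulk level is steered by its own Fourier component of the errors. Appendix C uses this to compare the bulk levels, all at once, with independent Gaussian levels. Appendix D covers the times before the errors have randomized the phases. Appendix E covers the later times and completes the proof.

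**Summary and discussion:** In a lossless chain with weak coupling errors, frozen entanglement lives for a time $\exp[\Gamma N+o(N)]$, with matching upper and lower bounds. The first thaw has a deterministic shape. Since $c$ is a survival amplitude, Eq. (5) is also a sharp first-recurrence law for a nearest-neighbor Hamiltonian in its one-excitation sector.

The statement cannot hold for every choice of errors. Appendix B constructs chains with $|x_j|\le1$ that revive almost completely at a time of order $N/\sigma$. The results are asymptotic, and we give no convergence rate. We do not prove an exponential lifetime at exactly $\sigma=0$, and we do not treat errors stronger than Eq. (2) allows.

## Appendix

Put $L=N+2$ and $\theta_k=\pi k/L$. The uniform Hamiltonian $H_0$ has levels $E_k^0=2\cos\theta_k$ and eigenvectors $\sqrt{2/L}\,\sin j\theta_k$, for $1\le k\le L-1$.

Fix $a\in(0,\pi/8)$, to be chosen small. Constants may depend on $a$, $C_0$ and the distribution of $x_j$, and $N$ is large. Define
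$$\Omega=\{k:\ a\le\theta_k\le\pi/2-a\},\qquad w_k=w(\theta_k),$$
$$S_u(t;\omega)=\frac1L\sum_{k\in\Omega}w_k\cos(\omega_kt+E_k^0u),\qquad S=S_0,$$
for $\omega\in\mathbb R^\Omega$. Since $w(\theta)+w(\pi/2-\theta)=4$, we have $L^{-1}\sum_\Omega w_k\to1-4a/\pi$.

### A. Uniform chain at polynomial times

**Lemma 1.** *For fixed $C_1$ and large $N$, $|S(t;E^0)-c_\infty(t)|\le2a$ for all $0\le t\le L^{C_1}$.*

*Proof.* Poisson's integral gives $c_\infty(t)=\pi^{-1}\int_0^{\pi/2}w\cos(2t\cos\theta)\,d\theta$. For $t\le L^{1/2}$, $S$ is a Riemann sum for the part over $[a,\pi/2-a]$, with error $O(L^{-1/2})$. The omitted part is at most $4a/\pi$.

For $t\ge L^{1/2}$ we have $c_\infty=o(1)$, so it suffices to show that $S=o(1)$. We use van der Corput's test [16, Theorems 5.9, 5.11, 5.13]. Let $m\ge2$ and $Q=2^{m-1}$. If a smooth real $f$ satisfies $\Delta\le|f^{(m)}|\le h\Delta$ on an interval of length $n\ge1$, then the sum over that interval obeys
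$$\sum_k e^{2\pi if(k)}=O\big(h^{2/Q}n\Delta^{1/(2Q-2)}+n^{1-2/Q}\Delta^{-1/(2Q-2)}\big).$$

Take $f(k)=(t/\pi)\cos(\pi k/L)$ and choose $m$ with $L^{m-3/2}\le t\le L^{m-1/2}$. Only boundedly many $m$ occur. On $[a,\pi/2-a]$ all derivatives of the cosine have modulus at least $\sin a$. Thus $h=O(1)$ and $\Delta\asymp tL^{-m}$. The sum over any subinterval of $\Omega$ is therefore $O(L^{1-1/(4Q-4)})$. Partial summation with the monotone weights $w_k$ gives $S=o(1)$. ∎

At $\sigma=0$ the modes outside $\pm E^0_\Omega$ have total weight $4a/\pi+o(1)$. Letting $a\to0$ shows that $c-c_\infty\to0$ uniformly on every polynomial time window in the uniform chain.

### B. Dependence of the levels on the couplings

Add two further independent variables $x_0$ and $x_{L-1}$, which do not enter $H$, and define
$$g_d=\sqrt{2/L}\sum_{j=0}^{L-1}x_j\cos\frac{\pi d(j+\frac12)}L,\qquad s=\sigma\sqrt{2/L}.$$
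The quantities $g_0/\sqrt2,g_1,\dots,g_{L-1}$ are orthonormal coordinates of $x\in\mathbb R^L$. Also $g_{-d}=g_d$ and $g_{2L-d}=-g_d$.

In the eigenbasis of $H_0$, the product formula for sines gives the matrix of $V=H-H_0$:
$$V_{lm}=s\Big[g_{l-m}\cos\frac{\theta_l+\theta_m}2-g_{l+m}\cos\frac{\theta_l-\theta_m}2\Big].\tag{9}$$
The terms with $j=0$ and $j=L-1$ cancel in this expression.

Let $\ell=3\kappa\sqrt{\ln L}$, and let $\mathcal G$ be the convex set of $x$ with $\max_d|g_d|\le\ell$. The sub-Gaussian bound gives $\mathbb P(|g_d|>\ell)\le2L^{-9/4}$, so $\mathbb P(\mathcal G)\to1$. Write $z=(g_{2k})_{k\in\Omega}$.

**Lemma 2.** *Uniformly on $\mathcal G$, $H$ has simple eigenvalues $E=(E_k)_{k\in\Omega}$, smooth in $x$, such that*
$$E_k=E_k^0(1+sg_0/2)-sg_{2k}+O(s\chi),\tag{10}$$
$$\big\|s^{-1}\partial E/\partial z+\mathbb 1\big\|_{2\to2}\le\xi:=C\chi.\tag{11}$$
*For each fixed $u$, large $N$ and all $t$,*
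$$|c(t+u)-S_u(t;E)|\le2a,\qquad|c'(t)|\le2.\tag{12}$$

*Proof.* Put $\nu=s\ell L$, so that $\nu\ell\ln L=O(\chi)$. On $\mathcal G$ we have $|V_{lm}|\le2s\ell$. For $k\in\Omega$ and all $l$, we have $|E_k^0-E_l^0|\ge c_a|k-l|/L$ with $c_a>0$.

*Eigenvalues and eigenvectors.* On the circle $|\zeta-E_k^0|=c_a/(2L)$,
$$\|(\zeta-H_0)^{-1}V\|_{1\to1}\le2s\ell\sum_l|\zeta-E_l^0|^{-1}=O(\nu\ln L)<1.$$
No eigenvalue crosses this circle as $V$ is switched on. It therefore encloses exactly one eigenvalue $E_k$ of $H$.

Let $\psi_l$ be the components of the real unit eigenvector, with $\psi_k\ge0$. For $l\ne k$,
$$|\psi_l|=\frac{|(V\psi)_l|}{|E_k-E_l^0|}\le\frac{C\nu\|\psi\|_1}{|l-k|}.$$
Summing over $l$ gives $\|\psi\|_1\le2$. Hence $\psi_k=1-O(\nu^2)$ and $|\psi_{k+i}|\le v_i$, where $v_0=1$ and $v_i=2C\nu/|i|$ for $0<|i|<L$. Note that $\|v\|_1=1+O(\nu\ln L)$.

The $k$th row of the eigenvalue equation now gives $E_k=E_k^0+V_{kk}+O(s\ell\nu\ln L)$. This is Eq. (10).

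*Amplitude.* The eigenvector has component $\sqrt{2/L}\,(\sin\theta_k+o(1))$ on site $1$. The pair $\pm E_k$ thus carries weight $(w_k+o(1))/L$, and all remaining levels together carry $4a/\pi+o(1)$. As $E_k-E_k^0=O(1/L)$, the first bound in Eq. (12) follows. The second follows from $|c'|\le|1+\sigma x_1|$ and $|x_1|\le\ell\sqrt L$.

*Derivative.* A variation $y$ of $z$ changes $(g_d)_{|d|<2L}$ by a sequence $\hat y$, which we extend by zero. It satisfies $\hat y(2k)=y_k$ and $\|\hat y\|_2=2\|y\|_2$, and it vanishes for $|d|<2aL/\pi$. The Hellmann–Feynman formula and Eq. (9) give
$$\big|s^{-1}\delta E_k+\psi_k^2y_k\big|\le\sum_{(i,j)\ne(0,0)}v_iv_j|\hat y(2k+i+j)|+\sum_{i,j}v_iv_j|\hat y(i-j)|.$$
As a function of $k$, the first sum has $2$-norm at most $2(\|v\|_1^2-1)\|y\|_2=O(\nu\ln L)\|y\|_2$.

In the second sum, a nonzero term requires $\max(|i|,|j|)\ge aL/\pi$. By Cauchy–Schwarz this sum is at most
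$$2\|v\|_1\Big(\sum_{|i|\ge aL/\pi}v_i^2\Big)^{1/2}\|\hat y\|_2=O(\nu L^{-1/2})\|y\|_2 .$$
Its $2$-norm over $k$ is therefore $O(\nu)\|y\|_2$. This proves Eq. (11). ∎

*Exceptional chains.* Set all coordinates except $z$ to zero, and let $\|z\|_2\le1$, so that $|x_j|\le1$. By Eq. (11) and the contraction principle, $(E^0-E)/s$ covers the ball of radius $1/2$. At $t=2\pi\sqrt L/s=\sqrt2\pi L/\sigma$, a shift in this ball makes every $E_kt$ a multiple of $2\pi$. Then $c(t)\ge1-4a$.

### C. Comparison with independent levels

Define
$$\tau_*=\min(\chi^{-1/2},\ln N),\qquad t_*=\tau_*/s,\qquad\rho=s\,\tau_*^{-1/2}.$$
Then $\tau_*\chi\to0$, $t_*\to\infty$ and $\rho t_*\to\infty$. By Eq. (2), $t_*$ and $1/\rho$ are polynomially bounded in $N$.

Let $G$ be a standard Gaussian vector in $\mathbb R^\Omega$. Call a sequence of Borel sets $\mathcal B_N\subset\mathbb R^\Omega$ *negligible* if, for some $\gamma>0$ and all large $N$,
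$$\sup_{\bar\omega\in\mathbb R^\Omega}\mathbb P(\bar\omega+\rho G\in\mathcal B_N)\le e^{-\gamma N}.$$

**Lemma 3.** *If $\mathcal B_N$ is negligible, then $\mathbb P(x\in\mathcal G,\ E\in\mathcal B_N)\to0$.*

*Proof.* Let $\beta=\tau_*^{-1/2}/(1+\xi)$, which tends to $0$. Put $\tilde x=x+\beta y$, where $y$ is an independent standard Gaussian vector in $\mathbb R^L$.

*Step 1: the relative entropy satisfies $D(x\|\tilde x)=o(N)$.* Let $U$ be an independent centered Gaussian of variance $\beta^2/2$, and let $Z=x_1+U$. The map $(Z,U)\mapsto Z-U$ sends the joint law to the law of $x_1$. It sends the product of the marginals to the law of $\tilde x_1$. The data-processing inequality [17] gives
$$D(x_1\|\tilde x_1)\le I(Z;U)=h(Z)-h(x_1).$$
Here $h$ is differential entropy, and $h(x_1)$ is finite because the density is bounded and the variance is finite.

Now $h(Z)=\frac12\ln2\pi+\frac12\mathbb EZ^2-D(Z\|\mathcal N(0,1))$. Relative entropy is lower semicontinuous under weak convergence, so $\limsup_{\beta\to0}h(Z)\le h(x_1)$. Thus $D(x_1\|\tilde x_1)\to0$, and summing over the $L$ independent coordinates proves the claim.

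*Step 2: the event is exponentially rare for $\tilde x$.* Condition on $x$ and on all cosine coordinates of $y$ except $G=z(y)$. The event $\tilde x\in\mathcal G$ confines $G$ to a closed convex set $\mathcal C$, which we may assume nonempty. Let $G_0$ be its point nearest the origin, so that $\|G-G_0\|\le\|G\|$ on $\mathcal C$.

By Eq. (11), on $\mathcal C$ we can write
$$E(\tilde x)=\bar\omega-\beta s\,\Psi(G),\qquad\Psi(G)=G+R(G),$$
where $\bar\omega$ is constant, $R(G_0)=0$ and $R$ is $\xi$-Lipschitz. So $\Psi$ is injective, its Jacobian is at least $(1-\xi)^{|\Omega|}$, and $\|\Psi(G)\|\le(1+\xi)\|G\|$.

By change of variables, the density of $\Psi(G)$ on the event $G\in\mathcal C$ is at most $[(1+\xi)/(1-\xi)]^{|\Omega|}=e^{o(N)}$ times the density of $(1+\xi)G$. Since $(1+\xi)\beta s=\rho$,
$$q:=\mathbb P(\tilde x\in\mathcal G,\ E(\tilde x)\in\mathcal B_N)\le e^{-\gamma N+o(N)}.$$

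*Step 3.* Data processing applied to the indicator of this event gives
$$\mathbb P(x\in\mathcal G,\ E\in\mathcal B_N)\le\frac{D(x\|\tilde x)+\ln2}{\ln(1/q)}\to0.\qquad∎$$

### D. Freezing before the phases are randomized

**Lemma 4.** *$\max_{0\le t\le t_*}|c(t)-c_\infty(t)|\to0$ in probability.*

*Proof.* Define
$$F(t',\tau)=\frac1L\sum_{k\in\Omega}w_k\cos(E_k^0t'-\tau g_{2k}),\qquad0\le t'\le2t_*,\quad0\le\tau\le\tau_*.$$
On $\mathcal G$, Eq. (10) gives $S(t;E)=F(t',\tau)+O(\tau_*\chi)$ for $t\le t_*$, with $t'=t(1+sg_0/2)$ and $\tau=st$.

*Mean.* The coefficients of the $x_j$ in $g_{2k}$ are $O(L^{-1/2})$, and their squares sum to $1$. Multiplying the estimates $\mathbb Ee^{iyx_j}=e^{-y^2/2}+O(|y|^3)$ gives
$$\mathbb EF=e^{-\tau^2/2}S(t';E^0)+O(\tau_*^3L^{-1/2}).\tag{13}$$

*Concentration.* Let $F_j$ be $F$ with $x_j$ replaced by an independent copy $x_j'$. For $q\ge2$, the moment inequality of Ref. [18, Theorem 2], together with Jensen's inequality, gives
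$$\|F-\mathbb EF\|_{L^q}\le C\sqrt q\,\Big\|\Big(\sum_j(F-F_j)^2\Big)^{1/2}\Big\|_{L^q}.$$
Orthonormality of the $g_{2k}$ gives $\|\nabla_xF\|^2\le16\tau^2/L$, and directly $|\partial_j^2F|\le2\tau^2/L$. With $X=\max_j|x_j-x_j'|$, Taylor's formula yields
$$\sum_j(F-F_j)^2\le(32X^2\tau^2+2X^4\tau^4)/L.$$
Every fixed $L^q$ norm of $X$ is $O(\sqrt{\ln L})$, so $\|F-\mathbb EF\|_{L^q}=O((\ln L)^3L^{-1/2})$. By Markov's inequality, $\mathbb P(|F-\mathbb EF|>L^{-1/4})$ decays faster than any power of $L$.

Take a union bound over a grid of mesh $1/L$ in $(t',\tau)$, which has polynomially many points. On $\mathcal G$, both $F$ and $\mathbb EF$ are $O(\ell)$-Lipschitz in $(t',\tau)$. Hence $\sup|F-\mathbb EF|\to0$ in probability.

*Conclusion.* By Eqs. (12) and (13) and Lemma 1, with probability tending to one,
$$|c(t)-e^{-s^2t^2/2}c_\infty(t')|\le4a+o(1)\qquad\text{for all }t\le t_*.$$
The function $c_\infty$ is continuous and vanishes at infinity, and $s\ell\to0$. So $e^{-s^2t^2/2}c_\infty(t')-c_\infty(t)\to0$ uniformly. Finally, $a$ is arbitrary. ∎

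### E. Thawing time and thawing profile

In this section $\omega=\bar\omega+\rho G$, and all estimates are uniform in $\bar\omega$. We use $e^{y\cos\phi}=\sum_nI_n(y)e^{in\phi}$ and $|I_n(y)|\le I_0(y)$. Since $\rho t_*\to\infty$, uniformly in $t\ge t_*$, $y$ and $\phi$,
$$\mathbb Ee^{y\cos(\omega_kt+\phi)}=I_0(y)(1+o(1)).$$
By independence, for fixed real $\lambda,\mu,u$ and all $t\ge t_*$,
$$\mathbb E\exp\{\pm L[\lambda S(t;\omega)+\mu S_u(t;\omega)]\}\le e^{L\Lambda(\lambda,\mu)+o(N)},\tag{14}$$
where
$$\Lambda(\lambda,\mu)=\frac1\pi\int_0^{\pi/2}\ln I_0\big(w\,|\lambda+\mu e^{2iu\cos\theta}|\big)\,d\theta.$$
Extending the integral to the omitted angles only increases it, because $I_0\ge1$.

**No thaw for $r<\Gamma(\delta)$.** Choose $a<\delta/3$ with $r<\Gamma(\delta-3a)$. Cover $[t_*,e^{rN}]$ by a grid of mesh at most $a/2$ with $O(e^{rN})$ points. On $\mathcal G$, if $|c(t)|\ge\delta$ somewhere in this interval, then Eq. (12) gives $|S(t;E)|\ge\delta-3a$ at a grid point.

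By Eq. (14) with $\mu=0$ and Markov's inequality, the corresponding event for $\omega$ has probability at most $e^{N[r-\Gamma(\delta-3a)]+o(N)}$. It is negligible. By Lemma 3, with probability tending to one, $|c|<\delta$ throughout $[t_*,e^{rN}]$.

**A thaw for $r>\Gamma(\delta)$.** Choose $a$ with $\delta+5a<1$ and $\Gamma(\delta+5a)<r$. On the torus of phases $\phi\in\mathbb T^\Omega$, put $\Sigma(\phi)=L^{-1}\sum_kw_k\cos\phi_k$. Let $v$ be the normalized volume of $\mathcal A=\{\Sigma\ge\delta+3a\}$.

For uniform phases, $L^{-1}\ln\mathbb Ee^{L\lambda\Sigma}$ tends to the function $\Lambda_a(\lambda)$ obtained by restricting the integral in Eq. (4) to $[a,\pi/2-a]$. It is finite and differentiable on $\mathbb R$. The Gärtner–Ellis theorem [19, Theorem 2.3.6] therefore gives a large deviation principle for $\Sigma$, with speed $L$ and with the Legendre transform $\Gamma_a$ as rate. Since $\ln I_0(y)\le|y|$, we have $\Lambda_a\ge\Lambda-4a|\lambda|/\pi$, and so $\Gamma_a(y)\le\Gamma(y+4a/\pi)$ for $0<y<1-4a/\pi$. Consequently
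$$v\ge e^{-N\Gamma(\delta+5a)-o(N)}.\tag{15}$$

Convolve the indicator of $\mathcal A$, in each variable, with the probability kernel proportional to $\cos^{2N^2}(\phi/2)$. The result $f$ is a trigonometric polynomial of degree at most $N^2$ in each variable. It satisfies $0\le f\le1$ and has mean $v$.

The kernel has mass at most $(2N^2+1)e^{-a^2N^2/4}$ outside $[-a,a]$. To move from $\{\Sigma<\delta+2a\}$ into $\mathcal A$, some phase must change by more than $a$. Hence, for large $N$, $f<v/2$ wherever $\Sigma<\delta+2a$.

Let $T=e^{rN}/2$ and $Y=T^{-1}\int_T^{2T}f(\omega t)\,dt$. If $Y\ge v/2$, then $S(t;\omega)\ge\delta+2a$ for some $t\in[T,2T]$. We now bound $\mathbb E(Y-v)^2$.

Call $(t,t')\in[T,2T]^2$ *resonant* if $|jt+j't'|<N/\rho$ for some integers $(j,j')\ne(0,0)$ with $|j|,|j'|\le N^2$. Resonant pairs fill a fraction at most $2N(2N^2+1)^2/(\rho T)=e^{o(N)}/T$ of the square.

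The Fourier coefficients of $f$ have modulus at most $1$, and for integer vectors $n,n'$,
$$\big|\mathbb Ee^{i\omega\cdot(nt+n't')}\big|=e^{-\rho^2\|nt+n't'\|^2/2}.$$
For a nonresonant pair, expanding in Fourier modes therefore gives
$$\big|\mathbb E[(f(\omega t)-v)(f(\omega t')-v)]\big|\le(2N^2+1)^{2N}e^{-N^2/2}\le e^{-N^2/3}.$$
Since $T\ge N/\rho$, the same expansion gives $\mathbb Ef(\omega t)\le2v$ for every $t\ge T$. For a resonant pair the expectation above is thus at most $\mathbb Ef(\omega t)+v^2\le3v$.

Chebyshev's inequality and Eq. (15) yield
$$\mathbb P(Y<v/2)\le\frac4{v^2}\Big(e^{-N^2/3}+\frac{v\,e^{o(N)}}T\Big)\le e^{-N[r-\Gamma(\delta+5a)]+o(N)}.$$
The event $Y<v/2$ is negligible. By Lemma 3 and Eq. (12), with probability tending to one, $c(t)\ge\delta$ for some $t\in[t_*,e^{rN}]$.

**Proof of (a) and (b).** Lemma 4 excludes a thaw in $[1/\delta,t_*]$, and the two statements just proved then give Eq. (5). They also show that $\max_{[t_*,e^{rN}]}|c|\to\Gamma^{-1}(r)$ in probability. Since $c_\infty\to0$ uniformly on $[t_*,\infty)$, Lemma 4 gives Eq. (6).

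**Proof of (c).** The argument is a version of Gibbs conditioning [19]. Fix $u$ and $\epsilon>0$, and put $\lambda=\lambda_\delta$. Differentiation gives $\Lambda(\lambda,\mu)=\Lambda(\lambda)+\mu P_\delta(u)+O(\mu^2)$. Choose $\mu>0$ so that
$$\Lambda(\lambda,\pm\mu)\le\Lambda(\lambda)\pm\mu P_\delta(u)+\mu\epsilon/2 .$$
Then choose $a$ with $3a(\lambda+\mu)\le\mu\epsilon/8$, and let $r=\Gamma(\delta)+\mu\epsilon/4$.

Suppose that $x\in\mathcal G$ and that some $t\in[t_*,e^{rN}]$ has $c(t)\ge\delta$ and $\pm[c(t+u)-P_\delta(u)]\ge\epsilon$. By Eq. (12), at a neighboring grid point,
$$\lambda S\pm\mu S_u\ge\lambda\delta\pm\mu P_\delta(u)+7\mu\epsilon/8.$$
By Eq. (14), this event for $\omega$ has probability at most $e^{-N[\Gamma(\delta)+3\mu\epsilon/8]+o(N)}$ at each grid point. Its union over the grid is negligible. The same argument applies to $-c$.

With probability tending to one, $T_\delta\in[t_*,e^{rN}]$. Lemma 3 therefore proves (c) for each fixed $u$. Both $c$ and $P_\delta$ are $2$-Lipschitz, so the convergence is uniform on bounded intervals. ∎

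**Limiting forms.** The series $\ln I_0(y)=y^2/4-y^4/64+O(y^6)$ gives $\Lambda=\frac34\lambda^2-\frac{35}{64}\lambda^4+O(\lambda^6)$. For large $\lambda$, use $\ln I_0(y)=y-\frac12\ln2\pi y+o(1)$, whose remainder is $O(1+\max(0,\ln(1/y)))$ for all $y>0$. Dominated convergence and $\int_0^{\pi/2}\ln w\,d\theta=0$ give $\Lambda=\lambda-\frac14\ln2\pi\lambda+o(1)$. The Legendre transforms of these two expansions are Eq. (8).
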